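\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\dist}{\operatorname{dist}}

\title[Multiple sampling and interpolation]{A short proof of the geometric conditions for multiple sampling and interpolation in the Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Borichev, Hartmann, Kellay and Massaneda on sampling and interpolation with unbounded multiplicities in Fock spaces. These imply that a divisor whose multiplicities tend to infinity is never both sampling and interpolating. The main tool is the monotonicity of integral means. The proof works for all $1\le p\le\infty$, including the range $1<p<2$ that those authors left open.
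\end{abstract}

\maketitle

\section{Introduction and main results}

The density theorems of Seip \cite{S1} and Seip--Wallst\'en \cite{S2} imply that in the Fock space a sampling sequence is never interpolating. Brekke and Seip \cite{BS} extended this to points of bounded multiplicity and asked what happens without the bound. For bounded multiplicities and more general weights, see \cite{EHR}.

Borichev, Hartmann, Kellay and Massaneda \cite{BHKM} treated unbounded multiplicities by replacing densities with covering and packing conditions on discs. For $2\le p\le\infty$ they obtained necessary conditions and sufficient conditions that differ by a bounded change of the radii, and they deduced that sampling and interpolation are incompatible when the multiplicities tend to infinity. Their method was later adapted to Bergman spaces in \cite{ACHK}. The purpose of this note is to prove their theorems more simply, and for all $p$ at once.

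\subsection{The Fock spaces}
Let $\alpha>0$ and $1\le p\le\infty$, and let $dA$ be area measure. For a measurable function $F$, let $\|F\|_p$ be the norm of $F(z)e^{-\alpha|z|^2/2}$ in $L^p(\C,\frac{\alpha}{\pi}dA)$. The entire functions with $\|f\|_p<\infty$ form the space $\F^p_\alpha$.

A divisor $X=\{(\lambda,m_\lambda)\}_{\lambda\in\Lambda}$ is a sequence of distinct points with multiplicities $m_\lambda\ge1$. Writing $D(z,r)$ for the open disc, we put
\[
r_\lambda=\sqrt{m_\lambda/\alpha},\qquad D_\lambda=D(\lambda,r_\lambda),\qquad
S_X=\sup_{z\in\C}\sum_{\lambda\in\Lambda}\chi_{D_\lambda}(z).
\]
The \emph{finite overlap condition} is $S_X<\infty$. Let $N^p_\lambda$ be the space of $f\in\F^p_\alpha$ vanishing to order at least $m_\lambda$ at $\lambda$, and set
\[
[f]_\lambda=\|f\|_{\F^p_\alpha/N^p_\lambda},\qquad
[f]_X=\big\|([f]_\lambda)_{\lambda}\big\|_{\ell^p}.
\]

\begin{definition*}
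We call $X$ \emph{sampling} for $\F^p_\alpha$ if $[\,\cdot\,]_X$ is an equivalent norm on $\F^p_\alpha$. We call it \emph{interpolating} if, whenever $f_\lambda\in\F^p_\alpha$ and $\nu=\|([f_\lambda]_\lambda)_\lambda\|_{\ell^p}<\infty$, some $f\in\F^p_\alpha$ satisfies $f-f_\lambda\in N^p_\lambda$ for all $\lambda\in\Lambda$.
\end{definition*}

For an interpolating divisor, the closed graph theorem gives a constant $M$ such that one can always take $\|f\|_p\le M\nu$. Let $M_X$ be the infimum of these constants.

\subsection{The results}
In the following statements $1\le p\le\infty$.

\begin{theorem}\label{samp}
\begin{itemize}
\item[(a)] If $X$ is sampling for $\F^p_\alpha$, then for some $C>0$ the discs $D(\lambda,r_\lambda+C)$ cover $\C$. If moreover $p<\infty$, then $S_X<\infty$.
\item[(b)] Let $C>0$. If $p<\infty$, assume that $S_X<\infty$ and $\alpha pC^2>\log S_X$. If the discs $D(\lambda,r_\lambda-C)$, $r_\lambda>C$, cover the complement of a compact set, then $X$ is sampling for $\F^p_\alpha$.
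\end{itemize}
\end{theorem}

\begin{theorem}\label{int}
\begin{itemize}
\item[(a)] If $X$ is interpolating for $\F^p_\alpha$, and $C>0$ satisfies $\alpha C^2>\log(8M_X+1)$, then the discs $D(\lambda,r_\lambda-C)$, $r_\lambda>C$, are pairwise disjoint.
\item[(b)] There is an absolute constant $C_0$ with the following property. Let $C>0$, and if $p\ne2$ assume that $C\ge C_0/\sqrt\alpha$. If the discs $D(\lambda,r_\lambda+C)$ are pairwise disjoint, then $X$ is interpolating for $\F^p_\alpha$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
If $m_\lambda\to\infty$ as $|\lambda|\to\infty$, then $X$ is not both sampling and interpolating for $\F^p_\alpha$.
\end{corollary}

The exceptional compact set in Theorem~\ref{samp}(b) is handled by a uniqueness theorem.

\begin{theorem}\label{uniq}
If the discs $D_\lambda$ cover the complement of a compact set, then $\bigcap_{\lambda}N^\infty_\lambda=\{0\}$.
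\end{theorem}

These statements contain Theorems 1.1, 1.3, 1.5, 1.6, 1.8, 8.1, 8.2 and Corollaries 1.4, 1.7 of \cite{BHKM}. They also answer the question about $1<p<2$ raised in \cite[Section 1.3]{BHKM}.

Section~\ref{sgeom} derives the corollary from the first two theorems, and Section~\ref{szero} proves Theorem~\ref{uniq}. Section~\ref{slocal} contains the local estimates, from which Theorems~\ref{samp} and~\ref{int} are obtained in Sections~\ref{ssamp} and~\ref{sint}.

Several ideas are taken from \cite{BHKM}: the use of three discs through a point, the redistribution of the mass of $\Delta\log|f|$, the test functions for the necessary conditions, and the compactness argument for sampling. Lemma~\ref{inner} is a single explicit form of their Lemmas 5.1, 7.2, 7.3 and 8.3.

The main simplification comes from Lemma~\ref{outer}, which localizes the quotient norm. It is the dual form of a restricted range inequality for polynomials, in the spirit of Mhaskar and Saff \cite{MS}. Together, Lemmas~\ref{inner} and~\ref{outer} make all estimates of the incomplete gamma function unnecessary. Lemma~\ref{outer} also lets us interpolate by cutting off the data, projecting and iterating. This replaces the construction of special weights, Berndtsson's theorem \cite{B} and the separate treatment of $2<p<\infty$ in \cite{BHKM}. Iteration is a classical device for well separated simple nodes \cite{R}, and almost orthogonality of translated monomials is used in \cite{K}.

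For $p=2$ and small $C$, the proof in \cite{BHKM} applies H\"ormander's theorem with a singular weight. We need only the Gaussian case of H\"ormander's estimate \cite{H}, whose short proof we include, and an explicit test function. This step is modelled on Ingham's inequality \cite{I,BKL}, and uses the fact that radial localization operators are diagonal on monomials \cite{D}.

A dilation reduces everything to $\alpha=1$, which we assume from now on; thus $r_\lambda\ge1$. We write $a\lesssim b$ if $a$ is at most an absolute constant times $b$, and $\|F\|_{p,E}=\|F\chi_E\|_p$. When $p=\infty$ we read $S_X^{1/p}$ as $1$, even if $S_X=\infty$. Put
\[
\langle F,G\rangle=\frac1\pi\int_\C F\,\overline G\,e^{-|z|^2}dA,\qquad e_k(z)=\frac{z^k}{\sqrt{k!}}.
\]
We use the following standard facts; see \cite[Chapter 2]{Z}.
\begin{itemize}
\item The operator $T_zF(\zeta)=e^{\bar z\zeta-|z|^2/2}F(\zeta-z)$ translates the function $|F(\zeta)|e^{-|\zeta|^2/2}$ by $z$. In particular
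\[
|T_z1(\zeta)|e^{-|\zeta|^2/2}=e^{-|\zeta-z|^2/2},\qquad \tfrac12\le\|T_z1\|_p\le2 .
\]
\item The projection $PF(z)=\langle F,e^{\bar z\,\cdot}\rangle$ fixes $\F^p$, commutes with every $T_z$, and satisfies $\langle PF,g\rangle=\langle F,g\rangle$ for polynomials $g$. For $p=2$ it is the orthogonal projection onto $\F^2$.
\item Since $|PF(z)|e^{-|z|^2/2}=|\langle F,T_z1\rangle|$, the inequalities of Young and H\"older give $\|PF\|_p\le2\|F\|_p$, and $\|f\|_\infty\le2\|f\|_p$ for $f\in\F^p$.
\end{itemize}

\section{A geometrical result}\label{sgeom}

\begin{lemma}\label{geom}
If a family of open discs of radii at least $\rho>0$ covers the complement of a compact set $K$, then two members of the family contain a common disc of radius $\rho/8$.
\end{lemma}

\begin{proof}
Suppose not. Call $\{c:D(c,\rho)\subset B\}$ the core of a disc $B$. Each point of $\overline B$ is within distance $\rho$ of the core. As $1-\sqrt3/2>1/8$, the cores of different members are more than $\sqrt3\rho$ apart. Consequently no member contains another, and a bounded set meets only finitely many closed members. Also, no point lies in three closed members, because among three points of a closed disc of radius $\rho$ some two are within distance $\sqrt3\rho$.

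The family is infinite, so it has a member $B$ with $\overline B\cap K=\varnothing$. The other members cover the circle $\partial B$, and their traces on it are disjoint and relatively open. By connectedness one of them contains $\partial B$, and hence $B$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $X$ is sampling and interpolating. Choose $C$ so large that the conclusions of Theorems~\ref{samp}(a) and~\ref{int}(a) both hold. Some nonzero entire function vanishes at all points of $\Lambda$ but one, so $\Lambda$ has no finite accumulation point. Hence $r_\lambda>16C$ for all but finitely many $\lambda$, and the corresponding discs $D(\lambda,r_\lambda+C)$ cover the complement of a compact set. By Lemma~\ref{geom}, two of them contain a common disc of radius $17C/8>2C$. Its center lies in two of the discs $D(\lambda,r_\lambda-C)$, which is impossible.
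\end{proof}

\section{Zero divisors}\label{szero}

Here and in the next section we use the function
\[
\varphi_m(t)=t^2/2-m\log t,\qquad t>0 .
\]
With $r=\sqrt m$ we have $\varphi_m'(t)=(t-r)(1+r/t)$, and so
\begin{equation}\label{phi}
\varphi_m'(t)\le2(t-r)\quad(t\le r),\qquad \varphi_m'(t)\ge t-r\quad(t\ge r).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{uniq}]
For $E\subset\Lambda$ let $n_E=\sum_{\lambda\in E}\chi_{D_\lambda}$. The hypothesis survives the removal of finitely many discs. Repeated use of Lemma~\ref{geom} therefore gives infinitely many disjoint pairs $\{\lambda,\lambda'\}$ for which $D_\lambda\cap D_{\lambda'}$ has area at least $\pi/64$. Since $n_\Lambda\ge1$ outside a compact set,
\begin{equation}\label{excess}
\int_{D(0,t)}(n_\Lambda-1)\,dA\to+\infty,\qquad t\to\infty .
\end{equation}

Suppose that $f\in\bigcap_\lambda N^\infty_\lambda$ and $\|f\|_\infty=1$. Let
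\[
v_\lambda(z)=\big(\varphi_{m_\lambda}(|z-\lambda|)-\varphi_{m_\lambda}(r_\lambda)\big)\chi_{D_\lambda}(z).
\]
This function is nonnegative and $C^1$ away from $\lambda$, and $\Delta v_\lambda=2\chi_{D_\lambda}-2\pi m_\lambda\delta_\lambda$. For finite $E$ put
\[
U_E=\log|f|-|z|^2/2+\sum_{\lambda\in E}v_\lambda .
\]
The zeros of $f$ cancel the poles of the $v_\lambda$, so $U_E$ is upper semicontinuous and $\Delta U_E\ge2(n_E-1)$. Thus $U_E$ is subharmonic on the bounded open set $\bigcup_{\lambda\in E}D_\lambda$. It is nonpositive off this set, hence everywhere.

Let $I_E(t)$ be the mean of $U_E$ on $|z|=t$. For $R>1$, Jensen's formula gives
\[
\int_1^R\int_{D(0,t)}(n_E-1)\,dA\,\frac{dt}{\pi t}\le I_E(R)-I_E(1)\le-I_\varnothing(1)<\infty .
\]
Letting $E$ increase to $\Lambda$, and then $R\to\infty$, we contradict \eqref{excess}.
\end{proof}

\section{Local $L^p$ estimates and the finite overlap condition}\label{slocal}

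For an entire function $g$, the $L^p$ mean $M_p(g,t)$ of $g$ on the circle $|z|=t$ is nondecreasing in $t$. Put
\[
W_{g,p}(t)=(2t)^{1/p}M_p(g,t)e^{-t^2/2},
\]
so that $\|g\|_{p,D(0,R)}=\|W_{g,p}\|_{L^p(0,R)}$. Then the function
\[
W_{g,p}(t)e^{\varphi_m(t)}=(2t)^{1/p}t^{-m}M_p(g,t)
\]
is
\begin{itemize}
\item[(i)] nondecreasing, if $g$ vanishes to order at least $m$ at $0$;
\item[(ii)] nonincreasing, if $g$ is a polynomial of degree less than $m$.
\end{itemize}
Indeed, in the first case it equals $(2t)^{1/p}M_p(g/z^m,t)$. In the second it equals $(2t)^{1/p}t^{-1}M_p(g^*,1/t)$, where $g^*(z)=z^{m-1}g(1/z)$. Each of these facts gives one lemma.

\begin{lemma}\label{inner}
For $f\in\F^p$ and $0<\delta<r_\lambda$,
\[
\|f\|_{p,D(\lambda,r_\lambda-\delta)}\le e^{-\delta^2}\|f\|_{p,D_\lambda}+2[f]_\lambda .
\]
\end{lemma}

\begin{proof}
Translate $\lambda$ to $0$ and write $m=m_\lambda$, $r=r_\lambda$. If $g\in N^p_0$ and $0<t\le r-\delta$, then (i) and \eqref{phi} give
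\[
W_{g,p}(t)\le e^{\varphi_m(t+\delta)-\varphi_m(t)}W_{g,p}(t+\delta)\le e^{-\delta^2}W_{g,p}(t+\delta).
\]
Hence $\|g\|_{p,D(0,r-\delta)}\le e^{-\delta^2}\|g\|_{p,D(0,r)}$. Replacing $g$ by $f$ on both sides costs at most $2\|f-g\|_p$. Now take the infimum over $g$.
\end{proof}

Let $d_\lambda(z)=\dist(z,D_\lambda)$.

\begin{lemma}\label{outer}
If $\|F\|_p<\infty$, then $[PF]_\lambda\lesssim\|Fe^{-d_\lambda}\|_p$.
\end{lemma}

\begin{proof}
Again take $\lambda=0$, $m=m_\lambda$, $r=r_\lambda$, and let $1/p+1/q=1$. Since $\langle f,e_k\rangle=f^{(k)}(0)/\sqrt{k!}$, the linear functionals on $\F^p/N^p_0$ are the $\langle\cdot,g\rangle$ with $g$ a polynomial of degree less than $m$. Choose one of norm $1$ with $\langle PF,g\rangle=[PF]_0$. Whenever $\|H\|_p<\infty$ we have
\[
|\langle H,g\rangle|=|\langle PH,g\rangle|\le\|PH\|_p\le2\|H\|_p,
\]
so $\|g\|_q\le2$.

By (ii) and \eqref{phi}, the function $W_{g,q}(r+s)e^{s^2/2}$ is nonincreasing for $s\ge0$. It follows first that $W_{g,q}(r+1)\le\|W_{g,q}\|_{L^q(r,r+1)}\le2$, and then that $W_{g,q}(r+s)\le2e^{(1-s^2)/2}$ for $s\ge1$. Therefore
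\[
\|ge^{d_0}\|_q\le2e+2\big\|e^{s+(1-s^2)/2}\big\|_{L^q(1,\infty)}\lesssim1 .
\]
Finally, $[PF]_0=\langle F,g\rangle\le\|Fe^{-d_0}\|_p\|ge^{d_0}\|_q$.
\end{proof}

To sum over $\lambda$ we use the inequality
\begin{equation}\label{sum}
\Big\|\big(\|Fe^{-d_\lambda/2}\|_p\big)_\lambda\Big\|_{\ell^p}\lesssim S_X^{1/p}\|F\|_p .
\end{equation}
It is trivial for $p=\infty$. For $p<\infty$, note that $D_\lambda$ contains a unit disc lying within distance $d_\lambda(z)+2$ of $z$. Hence
\[
\sum_\lambda e^{-pd_\lambda(z)/2}\le\sum_\lambda e^{-d_\lambda(z)/2}
\lesssim\sum_\lambda\int_{D_\lambda}e^{-|\zeta-z|/2}\,dA(\zeta)\lesssim S_X ,
\]
which gives \eqref{sum}.

\section{Proof of Theorem~\ref{samp}}\label{ssamp}

\subsection{Necessary condition}
Let $X$ be sampling. If $z\in D_\lambda$, then $z$ is within distance $1/2$ of $D(\lambda,r_\lambda-1/2)$. Lemma~\ref{inner} in the uniform norm, with $\delta=1/2$, gives
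\[
e^{-1/8}-e^{-1/4}\le2\|T_z1\|_{\F^\infty/N^\infty_\lambda}\le4\|T_z1\|_{\F^p/N^p_\lambda}.
\]
As $[T_z1]_X$ is bounded in $z$, this shows that $S_X<\infty$ when $p<\infty$.

Now suppose that $z$ lies in none of the discs $D(\lambda,r_\lambda+C)$. Then $d_\lambda(\zeta)\ge C-|\zeta-z|$, so
\[
e^{-d_\lambda(\zeta)}\le e^{-C/2}e^{|\zeta-z|/2}e^{-d_\lambda(\zeta)/2}.
\]
Lemma~\ref{outer} and \eqref{sum} yield
\[
[T_z1]_X\lesssim e^{-C/2}S_X^{1/p}\big\|e^{|\cdot-z|/2}\,T_z1\big\|_p\lesssim e^{-C/2}S_X^{1/p}.
\]
The left side is bounded below independently of $z$, so no such $z$ exists when $C$ is large.

\subsection{Sufficient condition}
Lemma~\ref{outer} and \eqref{sum} give the upper bound $[f]_X\lesssim S_X^{1/p}\|f\|_p$.

For the lower bound, let $K$ be the compact set in the hypothesis, and put $\theta=e^{-C^2}S_X^{1/p}<1$. Taking $\ell^p$ norms in Lemma~\ref{inner}, with $\delta=C$, we get $\|f\|_{p,\C\setminus K}\le\theta\|f\|_p+2[f]_X$. Hence
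\begin{equation}\label{main}
(1-\theta)\|f\|_p\le\|f\|_{p,K}+2[f]_X,\qquad f\in\F^p .
\end{equation}
Suppose that $\|f_n\|_p=1$ and $[f_n]_X\to0$. A subsequence converges locally uniformly to a function in $\bigcap_\lambda N^\infty_\lambda$, which is $0$ by Theorem~\ref{uniq}. Along this subsequence $\|f_n\|_{p,K}\to0$, contrary to \eqref{main}. \qed

\section{Proof of Theorem~\ref{int}}\label{sint}

\subsection{Sufficient condition for large $C$}
Let the discs $D'_\lambda=D(\lambda,r_\lambda+C)$ be disjoint, so that $S_X=1$. Given data $(f_\lambda)$ of norm $\nu$, choose representatives with $\|f_\lambda\|_p\le2[f_\lambda]_\lambda$, and set
\[
F=\sum_\lambda f_\lambda\chi_{D'_\lambda},\qquad f=PF .
\]
Then $\|F\|_p\le2\nu$ and $\|f\|_p\le4\nu$. The function $F-f_\lambda$ vanishes on $D'_\lambda$, and $d_\lambda\ge C$ elsewhere. By Lemma~\ref{outer},
\[
[f-f_\lambda]_\lambda=[P(F-f_\lambda)]_\lambda
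\lesssim e^{-C/2}\big(\|Fe^{-d_\lambda/2}\|_p+\|f_\lambda\|_p\big).
\]
By \eqref{sum}, the new data $(f_\lambda-f)$ have norm $\lesssim e^{-C/2}\nu$. This norm is at most $\nu/2$ once $C\ge C_0$, with $C_0$ absolute. Repeat the construction with the new data, and so on. The resulting functions have norms at most $4\nu,2\nu,\nu,\dots$, and their sum solves the interpolation problem.

\subsection{Sufficient condition for $p=2$ and any $C>0$}
We first check that
\begin{equation}\label{gap}
\|PF\|_2^2\ge\|F\|_2^2-\|\db F\|_2^2
\end{equation}
for compactly supported Lipschitz $F$. The formal adjoint of $\db$ is $\db^*=\bar z-\partial$, and $\db\,\db^*-\db^*\db=1$. Hence $\|\db^*\psi\|_2\ge\|\psi\|_2$ for $\psi\in C_c^\infty(\C)$. By Weyl's lemma, the orthogonal complement of these functions $\db^*\psi$ is $\F^2$. So
\[
\|F-PF\|_2=\sup_{\psi\ne0}\frac{|\langle F,\db^*\psi\rangle|}{\|\db^*\psi\|_2}
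=\sup_{\psi\ne0}\frac{|\langle \db F,\psi\rangle|}{\|\db^*\psi\|_2}\le\|\db F\|_2,
\]
which is \eqref{gap}.

Fix $\lambda$ and $0\le k<m_\lambda$, and put
\[
L=(r_\lambda+C)^2,\qquad h(z)=(L-|z|^2)_+\,e_k(z).
\]
The substitution $x=|z|^2$ turns $\frac1\pi|e_k|^2e^{-|z|^2}dA$ into $\gamma(x)\,dx$, where $\gamma(x)=x^ke^{-x}/k!$ is a probability density with mean and variance $k+1$. By rotation invariance $h$ is orthogonal to $e_j$ for $j\ne k$, so
\[
Ph=ae_k,\qquad a=\int_0^L(L-x)\gamma\,dx>0 .
\]
We have $\db h=-ze_k\chi_{\{|z|^2<L\}}$ and $(x\gamma)'=(k+1-x)\gamma$. Integrating by parts,
\[
\|\db h\|_2^2=\int_0^Lx\gamma\,dx=\int_0^L(L-x)(k+1-x)\gamma\,dx=\|h\|_2^2-ab,
\]
where $b=L-k-1\ge2Cr_\lambda\ge2C\sqrt{k+1}$. Moreover,
\[
a\le b+\int_0^\infty|k+1-x|\gamma\,dx\le b+\sqrt{k+1}\le\frac{1+2C}{2C}\,b .
\]
Since $T_\lambda$ commutes with $\db$, the function $h_{\lambda k}=T_\lambda h/a$ satisfies
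\[
Ph_{\lambda k}=T_\lambda e_k,\qquad
\|h_{\lambda k}\|_2^2-\|\db h_{\lambda k}\|_2^2=\frac ba\ge\frac{2C}{1+2C}.
\]

The functions $h_{\lambda k}$ are mutually orthogonal, and so are the $\db h_{\lambda k}$. Indeed, different $\lambda$ give disjoint discs, and for the same $\lambda$ different $k$ give different angular frequencies. Applying \eqref{gap} to a finite sum $F=\sum c_{\lambda k}h_{\lambda k}$, we obtain
\[
\Big\|\sum c_{\lambda k}T_\lambda e_k\Big\|_2^2\ge\frac{2C}{1+2C}\sum|c_{\lambda k}|^2 .
\]

The $T_\lambda e_k$, $k<m_\lambda$, form an orthonormal basis of $\F^2\ominus N^2_\lambda$. So for data $(f_\lambda)$ of finite norm the numbers $\langle T_\lambda e_k,f_\lambda\rangle$ are square summable. By the last inequality, $T_\lambda e_k\mapsto\langle T_\lambda e_k,f_\lambda\rangle$ extends to a bounded linear functional $\langle\cdot,f\rangle$ on $\F^2$. Then $f-f_\lambda\in N^2_\lambda$ for every $\lambda$.

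\subsection{Necessary condition}
Let $X$ be interpolating and $M>M_X$. Suppose that $w\in D(\lambda,r_\lambda-C)\cap D(\lambda',r_{\lambda'}-C)$ with $\lambda\ne\lambda'$. Interpolate $T_w1$ at $\lambda'$ and $0$ at all other points, by a function $f$ with $\|f\|_p\le2M$. Then $\|f\|_\infty\le4M$, $f\in N^\infty_\lambda$ and $T_w1-f\in N^\infty_{\lambda'}$. Lemma~\ref{inner} in the uniform norm gives
\[
1\le\big(|f(w)|+|(T_w1-f)(w)|\big)e^{-|w|^2/2}\le e^{-C^2}(8M+1).
\]
Hence $C^2\le\log(8M_X+1)$, contrary to the hypothesis. \qed

\end{document}
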